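# Short proofs of what pushdown Petri nets can and cannot weakly compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Praveen, Schnoebelen and Sutre proved that grammar-controlled vector addition systems weakly compute every fast-growing function $F_\alpha$ with $\alpha<\omega^\omega$, but no unbounded sublinear function. We give short, self-contained proofs of both statements. The first uses a single four-rule gadget whose correctness follows the definition of $F_\alpha$ directly. The second replaces flow trees, Kruskal's theorem and amalgamation by a direct argument on input–output pairs.

## 1. Introduction

### Definitions and results

A *grammar-controlled vector addition system* (GVAS) of dimension $D$ is a context-free grammar whose terminals, called *actions*, are vectors in $\mathbb Z^D$. Let $\mathbf x,\mathbf y\in\mathbb N^D$ and let $W$ be a word of grammar symbols. We write $\mathbf x\xrightarrow{W}\mathbf y$ if $W$ derives a sequence of actions which, added to $\mathbf x$ one at a time, lead to $\mathbf y$ without leaving $\mathbb N^D$. These relations are *monotone*:
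$$\mathbf x\xrightarrow{W}\mathbf y\ \text{ and }\ \mathbf v\in\mathbb N^D\quad\Longrightarrow\quad \mathbf x+\mathbf v\xrightarrow{W}\mathbf y+\mathbf v .$$

A GVAS with start symbol $S$ *weakly computes* $f:\mathbb N\to\mathbb N$ if, for every $n$, the largest second coordinate of a vector $\mathbf y$ with $(n,0,\dots,0)\xrightarrow{S}\mathbf y$ exists and equals $f(n)$. The first two coordinates are the *input* and *output* counters.

Call an ordinal $\gamma<\omega^\omega$ a *multiple of $\omega^i$* if all exponents in its Cantor normal form are at least $i$. This includes $\gamma=0$. The fast-growing functions are defined by
$$F_0(x)=x+1,\qquad F_{\gamma+1}(x)=F_\gamma^{\,x+1}(x),\qquad F_{\gamma+\omega^i}(x)=F_{\gamma+\omega^{i-1}\cdot(x+1)}(x).$$
In the second equation the superscript denotes iteration. In the third, $i>0$ and $\gamma$ is a multiple of $\omega^i$.

The main result of Leroux, Praveen, Schnoebelen and Sutre [1] has two halves, Theorem 6.1 and Proposition 5.5 there. We prove both in full.

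**Theorem A.** *For every $\alpha<\omega^\omega$, some GVAS weakly computes $F_\alpha$.*

**Theorem B.** *If a GVAS weakly computes an unbounded function $f$, then there are a rational $c>0$ and an integer $z$ such that $f(n)\ge cn+z$ for all $n$.*

### Previous proofs

The simplest proofs I know are those of [1].

Their proof of Theorem A adapts a construction from [2]. It stores an ordinal in the counters, and at a limit step it adds up to $x+1$ to one coefficient. Since there are no zero tests, this step can also be taken when the lower coefficients are nonzero. Showing that this is harmless takes two inequalities about natural sums of ordinals, each proved by transfinite induction. These feed a simultaneous induction with four invariants and nine cases.

Theorem B was first proved for ordinary vector addition systems in [3]. The proof in [1] extends Jančar's ordering of runs [4] to "flow trees" and shows by Kruskal's theorem that it is a well-quasi-order. It then proves an amalgamation theorem by tree surgery, decomposes GVAS-definable sets into translated periodic sets, and converts weak computers into definable sets.

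Later work extends the embedding-and-amalgamation method to other models [5, 6]. The decidability proof for pushdown VASS reachability [7] contains a different iteration lemma, which rests on a much longer decomposition argument.

### What is new

The theorems are those of [1]. The contribution is their proofs.

* **For Theorem A**, we use registers whose capacity grows with the output $x$. A register is raised *to* at most $x+1$, rather than *by* at most $x+1$, so its previous content is irrelevant. The natural-sum inequalities disappear, and the argument $x$ never has to be copied or restored. One lemma about one gadget shows both that $F_\alpha(x)$ is attained and that it is never exceeded.
* **For Theorem B**, we compare input–output pairs instead of trees. Two pairs are related if the whole ray through them is realizable. A short exchange argument, Lemma 3(c), lets Nash-Williams' minimal bad sequence method [8] apply directly to this relation. We need no tree embedding, Kruskal's theorem, amalgamation or definable sets.

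The only outside facts used are Chomsky normal form and the following two.

* *Dickson's lemma:* every infinite sequence in $\mathbb N^m$ has an infinite componentwise nondecreasing subsequence.
* *Ramsey's theorem:* if the pairs from an infinite set are coloured with two colours, then all pairs from some infinite subset have the same colour.

For $\alpha<\omega^d$ our construction uses $2d+2$ counters, against $d+2$ in [1]. The dimension is not part of the theorem. Complementary counters are a classical device (see, e.g., [9]), and restoring counters by matching actions within a rule is already done in [1].

## 2. Proof of Theorem A

### The hierarchy

For a multiple $\gamma$ of $\omega^i$ and $k\in\mathbb N$, put
$$g_k=\begin{cases}F_\gamma^{\,k}&\text{if } i=0,\\ F_{\gamma+\omega^{i-1}\cdot k}&\text{if } i>0.\end{cases}$$
The two recursive clauses of the definition become one:
$$F_{\gamma+\omega^i}(x)=g_{x+1}(x).\tag{1}$$

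We need only the following standard fact. Call $f$ *growing* if it is nondecreasing and $f(x)\ge x$ for all $x$.

**Lemma 1.** *Every $F_\alpha$ with $\alpha<\omega^\omega$ is growing. For all $\gamma$ and $i$ as above, $g_0\le g_1\le g_2\le\cdots$ pointwise.*

*Proof.* We show by induction on $i$ that if $F_\gamma$ is growing, then

1. the $g_k$ are growing and $g_0\le g_1\le\cdots$;
2. $F_{\gamma+\omega^i}$ is growing and $F_{\gamma+\omega^i}\ge F_\gamma$.

Item 1 is clear for $i=0$. For $i>0$, apply item 2 for $i-1$ successively to $\gamma,\ \gamma+\omega^{i-1},\ \gamma+\omega^{i-1}\cdot2,\dots$. Item 2 follows from item 1 and equation (1), since $g_1\ge F_\gamma$. Finally, $F_0$ is growing, and every $\alpha$ is reached from $0$ by adding the terms of its Cantor normal form. ∎

### Registers

Fix $d$ with $\alpha<\omega^d$. Besides the input counter, which we ignore until the end, we use the output counter $x$ and counters $c_i,\bar c_i$ for $0\le i<d$. The actions are:

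* $\mathsf{inc}$, which adds $1$ to $x$ and to every $\bar c_i$;
* $\mathsf{up}_i$, which moves one unit from $\bar c_i$ to $c_i$;
* $\mathsf{down}_i$, which moves one unit from $c_i$ to $\bar c_i$.

They preserve the equations $c_i+\bar c_i=x+1$. A *state* is a valuation satisfying these equations. We write it as $(x,c)$, where $0\le c_i\le x+1$ for all $i$. Thus $c_i$ is a register that can move freely between $0$ and $x+1$, and $x$ never decreases.

### The gadget

Let $A$ be $\mathsf{inc}$ or a nonterminal. We define a nonterminal $\Phi_i(A)$ by recursion on $i$. Take two fresh nonterminals $R$ and $T$, put $\Phi_i(A)=R$, and add the rules
$$R\to T\ \mid\ \mathsf{up}_i\;R\;\mathsf{down}_i,\qquad\qquad T\to B\ \mid\ \mathsf{down}_i\;M\;\mathsf{up}_i,$$
where the words $B$ and $M$ are
$$(B,M)=\begin{cases}(\varepsilon,\ TA)&\text{if } i=0,\\ (A,\ \Phi_{i-1}(T))&\text{if } i>0.\end{cases}$$
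This creates $2(i+1)$ nonterminals in all. Informally, $R$ fills register $i$, and $T$ recurses on its content.

Consider any grammar built from such gadgets. For each $j$, every rule contains equally many $\mathsf{up}_j$ and $\mathsf{down}_j$. Hence **every nonterminal leaves all registers as it found them**, and so does $\mathsf{inc}$.

Say that a word $W$ of such symbols *computes $f$ on* a set $C$ of states if
$$\max\{x' : (x,c)\xrightarrow{W}(x',c)\}=f(x)\qquad\text{for all }(x,c)\in C.$$
An *$i$-slice* is the set of all states with prescribed values of $c_{i+1},\dots,c_{d-1}$.

**Lemma 2.** *Let $\gamma$ be a multiple of $\omega^i$ and let $C$ be an $i$-slice. If $A$ computes $F_\gamma$ on $C$, then $\Phi_i(A)$ computes $F_{\gamma+\omega^i}$ on $C$.*

*Proof.* We use induction on $i$. Let $C_k$ be the set of states in $C$ with $c_i=k$. We first show, by induction on $k$, that
$$T\text{ computes }g_k\text{ on }C_k.\tag{2}$$

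The word $B$ computes $g_0$ on $C$. For $k=0$ the other rule for $T$ is blocked, so (2) holds.

Let $k>0$, and assume that $T$ computes $g_{k-1}$ on $C_{k-1}$. Then $M$ computes $g_k$ on $C_{k-1}$:

* If $i=0$, then $M=TA$ computes $F_\gamma\circ g_{k-1}=g_k$, because $T$ ends in $C$ and $F_\gamma$ is nondecreasing.
* If $i>0$, this is the lemma for $i-1$, applied to the symbol $T$, the ordinal $\gamma+\omega^{i-1}\cdot(k-1)$ and the $(i-1)$-slice $C_{k-1}$.

The action $\mathsf{down}_i$ leads from $C_k$ into $C_{k-1}$. The closing $\mathsf{up}_i$ is always possible, since $x$ has not decreased. So on $C_k$ the two rules for $T$ compute $g_0$ and $g_k$ respectively. As $g_0\le g_k$, this proves (2).

Now $R$ expands to the words $\mathsf{up}_i^{\,m}\,T\,\mathsf{down}_i^{\,m}$ with $m\ge0$. From $(x,c)\in C$, it therefore raises register $i$ to an arbitrary $k$ with $c_i\le k\le x+1$, executes $T$, and restores the register. By (2), Lemma 1 and (1), its largest result is
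$$\max_{c_i\le k\le x+1}g_k(x)=g_{x+1}(x)=F_{\gamma+\omega^i}(x).\qquad ∎$$

**Proof of Theorem A.** Write $\alpha=\omega^{i_1}+\dots+\omega^{i_m}$ with $d>i_1\ge\dots\ge i_m$. The action $\mathsf{inc}$ computes $F_0$ on all states. For each $i$, the $i$-slices cover all states. So $m$ applications of Lemma 2 show that
$$A_\alpha=\Phi_{i_m}(\cdots\Phi_{i_1}(\mathsf{inc})\cdots)$$
computes $F_\alpha$ on all states.

Let the action $\mathsf{init}$ add $1$ to every $\bar c_i$, and let $\mathsf{read}$ subtract $1$ from the input counter. Add the start symbol $S$ and the rules
$$S\to\mathsf{init}\;L\;A_\alpha,\qquad L\to\varepsilon\ \mid\ \mathsf{read}\;\mathsf{inc}\;L.$$
On input $n$, the prefix $\mathsf{init}\,L$ reaches exactly the states $(x,0)$ with $x\le n$. The largest output is therefore $\max_{x\le n}F_\alpha(x)=F_\alpha(n)$. ∎

## 3. Proof of Theorem B

### Runs and rays

Fix a GVAS with start symbol $S$. Append the zero action to every word of its language and pass to Chomsky normal form. This does not change $\xrightarrow{S}$. Every rule is now $X\to\mathbf a$ or $X\to YZ$, with $\mathbf a$ an action and $X,Y,Z$ nonterminals.

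A *run* is a triple $r=(\mathbf x,X,\mathbf y)$ with $X$ a nonterminal and $\mathbf x\xrightarrow{X}\mathbf y$. Its *size* is the least length of an action word witnessing this. For each run, fix a derivation of such a shortest word, and call its first rule the *rule of $r$*.

If that rule is $X\to YZ$, the derivation splits $r$ into two runs of smaller size,
$$r'=(\mathbf x,Y,\mathbf z)\quad\text{and}\quad r''=(\mathbf z,Z,\mathbf y),$$
called its *children*. The *descendants* of $r$ are $r$ itself and the descendants of its children, if it has any.

For $p=(\mathbf v,\mathbf w)\in\mathbb N^{2D}$, let $r+p$ be the triple $(\mathbf x+\mathbf v,X,\mathbf y+\mathbf w)$. It need not be a run. However, for every $p\in\mathbb N^{2D}$:
$$\text{if $t$ is a descendant of $r$ and $t+p$ is a run, then $r+p$ is a run.}\tag{3}$$
It suffices to check this for $t=r'$ and $t=r''$. In these two cases monotonicity gives, respectively,
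$$\mathbf x+\mathbf v\xrightarrow{Y}\mathbf z+\mathbf w\xrightarrow{Z}\mathbf y+\mathbf w
\qquad\text{and}\qquad
\mathbf x+\mathbf v\xrightarrow{Y}\mathbf z+\mathbf v\xrightarrow{Z}\mathbf y+\mathbf w.$$
(The same use of monotonicity underlies subtree replacement in [1].)

For runs $r$ and $s$, write

* $r\le s$ if $s=r+q$ for some $q\in\mathbb N^{2D}$;
* $r\preceq s$ if, moreover, $r+kq$ is a run for every $k\in\mathbb N$.

We do not need $\preceq$ to be transitive.

**Lemma 3.** *Each of the following conditions implies $r\preceq s$.*

* (a) *$r\le s$, and both have the same rule $X\to\mathbf a$.*
* (b) *Both have the same rule $X\to YZ$, and $r'\preceq s'$ and $r''\preceq s''$.*
* (c) *$r\le s$, and $r\preceq t$ for some descendant $t$ of $s$.*

*Proof.* (a) Here $s=r+(\mathbf v,\mathbf v)$ for some $\mathbf v\in\mathbb N^D$, and monotonicity applies.

(b) The two children of a run share their middle vector. So $s'=r'+(\mathbf v,\mathbf u)$ and $s''=r''+(\mathbf u,\mathbf w)$ with the same $\mathbf u$, and $s=r+(\mathbf v,\mathbf w)$. For each $k$, the runs $r'+k(\mathbf v,\mathbf u)$ and $r''+k(\mathbf u,\mathbf w)$ compose to give $r+k(\mathbf v,\mathbf w)$.

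(c) Write $t=r+p$ and $s=r+q$. We show by induction on $k$ that $r+mp+kq$ is a run for all $m\in\mathbb N$. For $k=0$ this is the hypothesis $r\preceq t$. If it holds for $k$, then
$$t+mp+kq=r+(m+1)p+kq$$
is a run. By (3), so is
$$s+mp+kq=r+mp+(k+1)q.$$
This completes the induction, and $m=0$ gives $r\preceq s$. ∎

**Lemma 4.** *In every infinite sequence $r_0,r_1,\dots$ of runs there are $i<j$ with $r_i\preceq r_j$.*

*Proof.* Call an infinite sequence *bad* if it has no such pair. Call it *very bad* if $r_i\not\preceq t$ whenever $i<j$ and $t$ is a descendant of $r_j$. Very bad sequences are bad.

There are finitely many nonterminals, so by Dickson's lemma every infinite sequence of runs has an infinite $\le$-nondecreasing subsequence. Lemma 3(c) then shows:
$$\text{every bad sequence has a very bad subsequence.}\tag{4}$$

Suppose a bad sequence exists, and hence a very bad one. Choose $r_0,r_1,\dots$ successively, taking $r_n$ of least size such that $r_0,\dots,r_n$ begins some very bad sequence. The resulting sequence is very bad.

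Choose an infinite set $I$ of indices on which the $r_i$ have the same rule and are $\le$-nondecreasing. By Lemma 3(a), this rule has the form $X\to YZ$. By Lemma 3(b), all $i<j$ in $I$ satisfy
$$r_i'\not\preceq r_j'\qquad\text{or}\qquad r_i''\not\preceq r_j''.$$
By Ramsey's theorem, one of these alternatives holds for all pairs from an infinite subset of $I$. The corresponding children form a bad sequence. By (4), we obtain a very bad sequence $(t_j)_{j\in J}$, where $J\subseteq I$ and each $t_j$ is a child of $r_j$.

Let $m=\min J$, and consider $r_0,\dots,r_{m-1}$ followed by $(t_j)_{j\in J}$. This sequence is very bad. The condition holds within each of the two parts, and it holds between them because every descendant of $t_j$ is a descendant of $r_j$. But $t_m$ has smaller size than $r_m$, contradicting the choice of $r_m$. ∎

**Proof of Theorem B.** Since $f$ is unbounded, there are $n_0<n_1<\cdots$ with $f(n_0)<f(n_1)<\cdots$. Let $r_i$ be a run of $S$ from $(n_i,0,\dots,0)$ with output $f(n_i)$. Lemma 4 gives $i<j$ with $r_i\preceq r_j$. Put $a=n_i$ and $b=n_j-n_i\ge1$. For every $k\in\mathbb N$ there is then a run of $S$ from $(a+kb,0,\dots,0)$ with output
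$$f(n_i)+k\bigl(f(n_j)-f(n_i)\bigr)\ge k.$$
By monotonicity, the same output is possible from every input $n\ge a+kb$. Hence $f(n)\ge\lfloor (n-a)/b\rfloor$ for $n\ge a$, and trivially also for $n<a$. So $f(n)\ge n/b-a-1$ for all $n$. ∎

In particular, no GVAS weakly computes an unbounded function that is $o(n)$. This covers the inverses $F_\alpha^{-1}(n)=\min\{x:F_\alpha(x)\ge n\}$ for $\alpha\ge2$, which are unbounded and $O(\log n)$.

## 4. A by-product: the periodic decomposition

Theorems A and B are now proved. A small change to Section 3 also recovers the structure result [1, Proposition 4.4], again without amalgamation. A set is *periodic* if it contains $0$ and is closed under addition.

**Proposition 5.** *For every GVAS, the set $\{\mathbf y:\mathbf 0\xrightarrow{S}\mathbf y\}$ is a finite union of sets $\mathbf b+P$ with $P\subseteq\mathbb N^D$ periodic. Hence each of its coordinate projections is also a finite union of translated periodic sets.*

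*Proof.* Call a periodic set $P\subseteq\mathbb N^{2D}$ *admissible* for a run $r$ if $r+P$ consists of runs. We choose an admissible set $P_r$ by induction on the size of $r$. Put
$$Q_r=\begin{cases}\{(\mathbf v,\mathbf v):\mathbf v\in\mathbb N^D\}&\text{if $r$ has no children},\\ \{(\mathbf v,\mathbf w):\exists\mathbf u\ \ (\mathbf v,\mathbf u)\in P_{r'},\ (\mathbf u,\mathbf w)\in P_{r''}\}&\text{otherwise.}\end{cases}$$
This set is admissible. By Zorn's lemma, it extends to a maximal admissible set $P_r$.

Redefine $r\preceq s$ to mean $s\in r+P_r$. Parts (a) and (b) of Lemma 3 hold because $Q_r\subseteq P_r$.

For (c), let $t=r+p$ with $p\in P_r$, and let $s=r+q$. If $r+kq+P_r$ consists of runs, then so does its subset $t+kq+P_r$. By (3), so does $s+kq+P_r=r+(k+1)q+P_r$. By induction on $k$, the set $P_r+\mathbb Nq$ is admissible. Maximality gives $q\in P_r$.

The proof of Lemma 4 used nothing about $\preceq$ except Lemma 3, so it applies to the new relation. It follows that the set $E$ of runs $(\mathbf 0,S,\mathbf y)$ is covered by finitely many sets $r+P_r$ with $r\in E$. Otherwise, repeatedly choosing a run of $E$ not yet covered would produce a bad sequence.

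For these finitely many $r=(\mathbf 0,S,\mathbf b)$, the sets $\mathbf b+\{\mathbf w:(\mathbf 0,\mathbf w)\in P_r\}$ give the decomposition. ∎
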